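\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The shape of an elastic shell]
{Global uniqueness in determining the shape of membrane shells and shallow
shells from measurements on the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of the middle surface of an elastic shell from
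static measurements on its edge. For a positively curved membrane shell of
known material, we prove that the Dirichlet-to-Neumann map on an arbitrarily
short arc determines the whole surface in $\R^3$. Its topology and the clamped
remainder of the edge are unknown. With data on the whole edge, the material
may be unknown, anisotropic and merely bounded measurable. For a shallow shell
of arbitrary curvature, data on the whole edge determine the shape, the
thickness and both Lam\'e coefficients. No smallness or analyticity is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article is concerned with the following question: do the displacements
and forces on the edge of a thin elastic shell determine its shape? We answer
it for two classical limit models of three dimensional elasticity, the elliptic
membrane shell (Ciarlet and Lods \cite{CL}) and the shallow shell (Ciarlet and
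Miara \cite{CM}).

We first formulate the problem for membrane shells. Let $M$ be a compact
connected smooth surface with nonempty boundary, and let $\theta:M\to\R^3$ be a
smooth immersion whose Gaussian curvature is positive on $M$. We choose the
unit normal $n$ so that the second fundamental form $b$ is positive definite.
A displacement is a field $U=u+wn$, where $u\in H^1$ is tangent to the surface
and $w\in L^2$. Its strain and its energy are
$$
\gamma_{kl}(U)=\tfrac12(\p_kU\cdot\p_l\theta+\p_lU\cdot\p_k\theta)
=\tfrac12(\nabla_ku_l+\nabla_lu_k)-wb_{kl},
$$
$$
E(U)=\int_M\mathbf C\gamma(U):\gamma(U)\,dS.
$$
The elasticity tensor $\mathbf C$ includes the thickness as a factor. It is
symmetric, measurable, bounded and uniformly positive definite on symmetric
tensors. We call $(M,\theta,\mathbf C)$ an \emph{elliptic membrane shell}.

Let $\Gamma\subset\p M$ be a nonempty open set. The Dirichlet-to-Neumann map
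$\Lambda_\Gamma$ is the symmetric operator defined by
\begin{equation}\label{DN}
\langle\Lambda_\Gamma f,f\rangle=\min\{E(U);\ u|_{\p M}=f\},
\end{equation}
where $f$ is smooth, tangent to the surface and compactly supported in
$\Gamma$. Thus the shell is clamped on $\p M\setminus\Gamma$, and
$\Lambda_\Gamma f$ is the force on $\Gamma$ which produces the displacement $f$.

We say that two shells have the \emph{common edge} $\Gamma$ if $\Gamma$ is
identified with a nonempty open subset of both $\p M_1$ and $\p M_2$, and on
$\Gamma$ the two immersions coincide, as do the two outward unit conormal
vectors in $\R^3$. The first problem is:
\\
{\it Given $\Lambda_\Gamma$, find the surface $M$ and the immersion $\theta$.}

Our main result is the uniqueness from an arbitrary part of the edge.

\begin{theorem}\label{T1}
Let $(M_j,\theta_j,\mathbf C_j)$, $j=1,2$, be elliptic membrane shells with a
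common edge $\Gamma$. Assume that they are made of the same isotropic material:
$$
\mathbf C_j\gamma:\gamma=2(\mu\circ\theta_j)|\gamma|^2
+(\lambda\circ\theta_j)(\tr\gamma)^2,
$$
where $\lambda,\mu$ are continuous functions on $\R^3$, for example constants,
with $\mu>0$ and $\lambda+\mu>0$. If $\Lambda_{1,\Gamma}=\Lambda_{2,\Gamma}$,
then there is a diffeomorphism $J:M_1\to M_2$ such that $J|_\Gamma=\mathrm{id}$
and $\theta_2\circ J=\theta_1$.
\end{theorem}

If the whole edge is accessible, no knowledge of the material is needed.

\begin{theorem}\label{T2}
Let $(M_j,\theta_j,\mathbf C_j)$, $j=1,2$, be arbitrary elliptic membrane shells
with the common edge $\Gamma=\p M_1=\p M_2$. If
$\Lambda_{1,\Gamma}=\Lambda_{2,\Gamma}$, then there is a diffeomorphism
$J:M_1\to M_2$ such that $J|_\Gamma=\mathrm{id}$ and $\theta_2\circ J=\theta_1$.
If in addition the tensors are smooth and $J^*\mathbf C_2=\varrho\,\mathbf C_1$
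with a positive function $\varrho$, then $\varrho=1$.
\end{theorem}

The last assertion determines a variable thickness. The whole tensor cannot be
determined: on a spherical shell the minimization in $w$ removes $\tr\gamma$,
so that $\Lambda_\Gamma$ does not depend on $\lambda$.

We now turn to shallow shells, whose curvature may change sign. Let
$\Omega\subset\R^2$ be a bounded simply connected domain with smooth boundary.
In this model $\theta$ is a scalar function on $\ov\Omega$, the height of the
shell. Let $u=(u_1,u_2)$ and $w$ be the horizontal and vertical displacements,
and let $e(u)$ be the symmetric gradient. We set
$$
\gamma=e(u)+\tfrac12(\nabla\theta\otimes\nabla w+\nabla w\otimes\nabla\theta),
$$
$$
\mathsf N=2\mu\gamma+\lambda(\tr\gamma)I,\qquad
\mathsf M=2\mu'\nabla^2w+\lambda'(\Delta w)I,
$$
where $\mu,\lambda+\mu,\mu',\lambda'+\mu'$ are positive on $\ov\Omega$. The
equilibrium equations are
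\begin{equation}\label{shallow}
\dd\mathsf N=0,\qquad \dd\dd\mathsf M-\dd(\mathsf N\nabla\theta)=0
\quad\mbox{in }\Omega .
\end{equation}
The Dirichlet-to-Neumann map $\Lambda$ takes the data
$(u,w,\p_\nu w)|_{\p\Omega}$ of a smooth solution to the functional
\begin{equation}\label{DN2}
(\hat u,\hat w,\p_\nu\hat w)|_{\p\Omega}\longmapsto
\int_\Omega(\mathsf N:\hat\gamma+\mathsf M:\nabla^2\hat w)\,dx,
\end{equation}
where $\hat\gamma$ is the strain of $(\hat u,\hat w)$. This functional
represents the forces and the bending moment on the edge.

\begin{theorem}\label{T3}
Let $\theta_j,\lambda_j,\mu_j,\lambda_j',\mu_j'\in C^\infty(\ov\Omega)$, $j=1,2$,
be as above, and let $\theta_1=\theta_2$ on $\p\Omega$. If
$\Lambda_1=\Lambda_2$, then
$$
(\theta_1,\lambda_1,\mu_1,\lambda_1',\mu_1')
=(\theta_2,\lambda_2,\mu_2,\lambda_2',\mu_2')\quad\mbox{in }\Omega.
$$
\end{theorem}

For a shell of thickness $d(x)$ with plane stress moduli $\lambda_0(x),\mu_0(x)$,
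one has $(\lambda,\mu)=d(\lambda_0,\mu_0)$ and
$(\lambda',\mu')=\frac{d^3}{12}(\lambda_0,\mu_0)$. Hence $d$, $\lambda_0$ and
$\mu_0$ are determined together with the shape.

We know of no earlier uniqueness theorem for the middle surface of a shell from
static boundary data. The closest results are the following.

{\bf Elastic bodies and shells of known shape.}
In the plane, Imanuvilov and Yamamoto \cite{IY} established the global
uniqueness for the Lam\'e coefficients and for the viscosity of a fluid. Lai,
Uhlmann and Wang \cite{LUW} treated the viscosity by means of a first-order
system. For smooth Lam\'e coefficients in three dimensions, see the preprint
\cite{OA}. These works use the whole boundary of a known domain. For shallow
shells, Di Cristo, Lin and Wang \cite{DLW} and Kang, Milton and Wang \cite{KMW}
estimated the size of an inclusion.

{\bf Calder\'on's problem in two dimensions.}
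We refer to Nachman \cite{N} and Bukhgeim \cite{B} for full data, and to
Imanuvilov, Uhlmann and Yamamoto \cite{IUY} and Guillarmou and Tzou \cite{GT}
for partial data. Lassas and Uhlmann \cite{LU} determined the conformal class of
an unknown surface from its harmonic functions. Albin, Guillarmou, Tzou and
Uhlmann \cite{AGTU} determined Dirac systems on a given Riemann surface from
full data. An inverse problem for convex graphs with different, nonlinear data
is studied by Lin \cite{L}.

On a convex graph, the vertical component of an infinitesimal bending solves a
scalar conductivity equation. In that special case Theorem \ref{T2} is therefore
close to the anisotropic Calder\'on problem. This approach is not available for
Theorem \ref{T1}, because a bending which is clamped on an arc vanishes.

Our proof uses the stresses instead. As in Vekua \cite{V}, they are generalized
analytic functions. The data define an isometry between the spaces of all square
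integrable equilibrium stresses of the two shells, in the spirit of the
factorization method \cite{K}. In this way the boundary condition on
$\p M\setminus\Gamma$ disappears. The isometry controls only those complex
geometric optics solutions whose weights are negative. We pair them with local
adjoint solutions, damped by a quenching factor of Carleman's type, and apply
Bukhgeim's stationary phase argument \cite{B}. The six rigid motions then
identify the immersion near $\Gamma$, and we continue into the interior.

For Theorem \ref{T3} we use stress potentials, as in \cite{I,KMW}, and a matrix
version of the reduction in \cite{LUW}. The last step is a Carleman estimate for
the differences of the coefficients, an idea used in \cite{IY}. Our results do
not cover the shell models of Koiter and Naghdi.

The paper has seven sections. Section 2 collects estimates for first-order
equations and the two known uniqueness theorems which we use. In Section 3 we
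construct complex geometric optics solutions. In Section 4 we recover the
conformal structure, and the equation near $\Gamma$, from an isomorphism of
solution spaces. Theorems \ref{T2}, \ref{T1} and \ref{T3} are proved in Sections
5, 6 and 7 respectively.

\section{Preliminary results}

\noindent{\bf Notations.}
In Sections 2--4, $M$ is a compact connected Riemann surface with smooth nonempty
boundary, and $M^\circ$ is its interior. By adding a collar we embed $M$ in an
open Riemann surface. On the latter we fix a holomorphic function $z=x_1+ix_2$
without critical points (see \cite{GN}), such that $x_1\ge0$ on $M$. We write
$\p=\p_z$, $\db=\p_{\ov z}$, $\Delta=4\p\db$ and $dx=dx_1dx_2$. The norm of
$L^2(M)$ is $\|\cdot\|$, the outward normal is $\nu$, and $s$ is a positively
oriented parameter on $\p M$. Constants $C$ do not depend on the large
parameters $\tau$ and $k$.

We set $R=4\p\Delta^{-1}$, where $\Delta^{-1}$ solves the Dirichlet problem. Then
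$\db R=I$. The operator $R$ is bounded from $H^{-1}$ to $L^2$, and from $W^{l,p}$
to $W^{l+1,p}$ for $l\ge0$ and $1<p<\infty$.

\begin{proposition}\label{carl}
Let $\phi=e^{kx_1}$, $k\ge1$. For $v\in H^1_0(M)$ we have
\begin{equation}\label{carleman}
k\|\phi^{1/2}e^\phi v\|\le\sqrt2\,\|e^\phi\db v\|,\qquad
\|e^\phi\db v\|\le3\|\phi^{1/2}e^\phi\p v\|.
\end{equation}
\end{proposition}

{\bf Proof.} For any smooth real function $\rho$, integration by parts gives
$$
\|e^\rho\db v\|^2=\|e^\rho(\p v+2v\p\rho)\|^2
+\frac12\int_M(\Delta\rho)e^{2\rho}|v|^2dx .
$$
The choice $\rho=\phi$ yields the first inequality. Applying the identity to
$\ov v$, with $\rho=\phi$ and with $\rho=\phi+kx_1/2$, we obtain
$$
\|e^\phi(\db v+k\phi v)\|\le\|e^\phi\p v\|,\qquad
k\|\phi e^\phi v\|\le\sqrt2\,\|\phi^{1/2}e^\phi\p v\|.
$$
Since $\phi\ge1$, the second inequality follows. $\blacksquare$

For smooth square matrices $\mathbf A,\mathbf B$, consider the real-linear
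operator
\begin{equation}\label{system}
L\Psi=\db\Psi-\mathbf A\Psi-\mathbf B\ov\Psi .
\end{equation}

\begin{corollary}\label{cor}
We have $\|\Psi\|_{H^1}\le C\|L\Psi\|$ for $\Psi\in H^1_0$. The operator $L$ has a
right inverse which is bounded from $H^l$ to $H^{l+1}$ for every $l\ge0$. Smooth
solutions of $L\Psi=0$ are dense among $H^1$ solutions, and they satisfy
$\|\Psi\|\le C\|\Psi\|_{L^2(\p M)}$.
\end{corollary}

{\bf Proof.} The first assertion follows from (\ref{carleman}) with a fixed large
$k$, since $\|\nabla\Psi\|=2\|\db\Psi\|$. It also holds for the formal adjoint
$L^*$, which has the form (\ref{system}) up to sign and complex conjugation.
Hence the Dirichlet problem for $LL^*$, whose principal part is $-\Delta/4$, is
uniquely solvable, and $L^*(LL^*)^{-1}$ is the right inverse. For the density,
approximate an $H^1$ solution by smooth functions and correct them by this right
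inverse. For the last estimate, solve $L^*\Xi=\Psi$ with
$\|\Xi\|_{H^1}\le C\|\Psi\|$ and integrate by parts. $\blacksquare$

In the scalar case we write
$$
D_B\eta=\db\eta-B\ov\eta,\qquad D_B'\psi=\db\psi+\ov B\,\ov\psi ,
$$
where $B$ is smooth. By Stokes' theorem,
\begin{equation}\label{green}
\re\int_M(\psi D_B\eta+\eta D'_B\psi)\,dx=\frac12\im\int_{\p M}\eta\psi\,dz .
\end{equation}
This formula defines the boundary value of an $L^2$ solution as a distribution.
The next proposition is classical (see \cite{V}). It applies to $D_B'$ as well.

\begin{proposition}\label{sim}
Let $O\subset M$ be connected and relatively open, and let $\eta\in L^2(O)$
satisfy $D_B\eta=0$.

{\bf A)} We have $\eta=e^\sigma G$, where $G$ is holomorphic, $\sigma\in C(M)$
and $|\sigma|\le C\|B\|_{L^\infty}$.

{\bf B)} If the boundary value of $\eta$ is smooth on an open arc of
$O\cap\p M$, then $\eta$ is smooth up to this arc. If it is zero there, then
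$\eta=0$.
\end{proposition}

{\bf Proof.} For A), take $\sigma=R(B\ov\eta/\eta)$, where the quotient is defined
as zero outside $O$ and at the zeros of $\eta$. For B), subtract a smooth
function with the same boundary value, cut off, and extend by zero. The $\db$
derivative of the result is in $L^2$, so $\eta$ is $H^1$ up to the arc. Boundary
regularity for $\Delta\eta=4\p(B\ov\eta)$ gives the smoothness. The last
assertion follows from A). $\blacksquare$

\begin{proposition}\label{osc}
Let $\ell\subset\p M$ be an open arc, $\chi\in C_0^\infty(\ell)$, and let
$\vartheta$ be a smooth real function on $\ell$ with $\p_s\vartheta>0$. If $O$ is
a neighborhood of $\supp\chi$ in $M$, then for smooth $v$ and $\tau\ge1$,
$$
\Big|\int_\ell v\chi e^{i\tau\vartheta}ds\Big|
\le C\tau^{-1/2}\big(\|v\|_{L^2(O)}+\|\db v\|_{L^2(O)}\big).
$$
\end{proposition}

{\bf Proof.} Extend $\vartheta$ to a smooth complex function $\zeta$ with
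$\db\zeta=0$ on $\ell$. Near $\supp\chi$ we have $\im\zeta\ge c\dist(\cdot,\p M)$
and $|\db\zeta|\le C\dist(\cdot,\p M)$. Extend $\chi$ smoothly with support in a
small neighborhood of $\supp\chi$, and set $E_\tau=\chi e^{i\tau\zeta}$. Then
\begin{equation}\label{Etau}
\|E_\tau\|_{H^l}+\|\db E_\tau\|_{H^l}\le C\tau^{l-1/2},\qquad l=0,1.
\end{equation}
Apply Stokes' theorem to $vE_\tau dz$, absorbing the factor $dz/ds$ into $\chi$.
$\blacksquare$

We finish this section with the two known uniqueness theorems.

\begin{proposition}[\cite{AGTU}]\label{agtu}
Let $L_1,L_2$ be operators of the form (\ref{system}) on $M$. Suppose that the
smooth solutions of $L_1\Psi=0$ and of $L_2\Psi=0$ have the same set of boundary
values on $\p M$. Then there is an invertible matrix function $F\in C^1(M)$ such
that
\begin{equation}\label{gauge}
\db F=\mathbf A_2F-F\mathbf A_1,\qquad F\mathbf B_1=\mathbf B_2\ov F,\qquad
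F|_{\p M}=I.
\end{equation}
\end{proposition}

The proposition in the introduction of \cite{AGTU} concerns complex-linear Dirac
systems. It states that two such systems with the same $H^1$ Cauchy data are
conjugate by a block diagonal $C^1$ matrix which is the identity on $\p M$. We
apply it to the complexifications
$$
\db\Psi=\mathbf A_j\Psi+\mathbf B_j\Xi,\qquad
\p\Xi=\ov{\mathbf A}_j\Xi+\ov{\mathbf B}_j\Psi .
$$
By Corollary \ref{cor}, their $H^1$ Cauchy data are the closures in
$H^{1/2}(\p M)$ of the smooth ones, and so they agree. Let $F,G$ be the two blocks.
Then $F$ and $\ov G$ solve the first equation of (\ref{gauge}), and
$F\mathbf B_1=\mathbf B_2G$. Finally $\ov G=F$ by Corollary \ref{cor}.

For real $f\in C_0^\infty(\Gamma)$, let $\varphi^f$ be the harmonic function which
equals $f$ on $\Gamma$ and vanishes on $\p M\setminus\Gamma$.

\begin{proposition}[\cite{LU}]\label{lu}
Let $\Gamma$ be a nonempty open subset of the oriented boundaries of two such
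surfaces $M_1,M_2$. Suppose that the forms $*d\varphi_1^f$ and $*d\varphi_2^f$
agree along $\Gamma$ for every $f\in C_0^\infty(\Gamma)$. Then there is a
biholomorphic diffeomorphism $M_1\to M_2$ which is the identity on $\Gamma$.
\end{proposition}

\section{Construction of complex geometric optics solutions with negative weights}

Let $f\in C_0^\infty(\Gamma)$, $f\le0$, $f\not\equiv0$. By Hopf's lemma,
\begin{equation}\label{hopf}
\varphi^f\le-c\dist(\cdot,\p M)\ \mbox{ in }M,\qquad
\p_\nu\varphi^f>0\ \mbox{ on }\p M\setminus\supp f .
\end{equation}
We call such an $f$ \emph{admissible} if the critical points of $\varphi^f$ lie in
$M^\circ$ and are nondegenerate, and the zeros of $\p_\nu\varphi^f$ on $\p M$ are
simple.

\begin{proposition}\label{phase}
{\bf A)} Every nonzero $f\le0$ in $C_0^\infty(\Gamma)$ is a limit of admissible
functions in $C_0^\infty(\Gamma)$. If two surfaces share $\Gamma$, these functions
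can be taken admissible for both.

{\bf B)} Every $p\in\Gamma$ has a neighborhood in which the critical points of the
functions $\varphi^f$, with $f$ admissible, are dense.
\end{proposition}

{\bf Proof.} A) By (\ref{hopf}), the zeros of $d\varphi^f$ and of
$\p_\nu\varphi^f$ form a compact set $K\subset M^\circ\cup\Gamma$. At a point of
$M^\circ\cup\Gamma$, every covector equals $d\varphi^g$ for some
$g\in C_0^\infty(\Gamma)$. This is the Runge property, see \cite[Section 2]{LLS}.
Each $g$ is a difference of nonpositive functions. Hence there are
$f_1,\dots,f_N\le0$ such that the $d\varphi^{f_l}$ span the cotangent space at
every point near $K$.

Consider $f+\sum t_lf_l$ for small $t\in(0,\infty)^N$. The zeros in question remain
near $K$. We apply the parametric transversality theorem to $d\varphi$ on
$M^\circ$, to the full gradient of $\varphi$ on $\p M$, and to $\p_\nu\varphi$. It
shows that almost every such $t$ gives an admissible function. For two surfaces we
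use the union of the two families.

B) There are nonpositive $f_1,\dots,f_4\in C_0^\infty(\R)$ whose Poisson integrals
in the upper half plane have the following properties: their gradients at $i$ span
$\R^2$, and their sum has a nondegenerate critical point at $i$. To see this, map
the half plane onto the disc with $i\mapsto0$. Take a narrow bump on the circle and
its rotations by quarter turns, all avoiding the image of $\infty$, with the
weights $2,1,2,1$. The first Fourier coefficient of the sum vanishes, and the
second does not.

Let $\zeta$ be a holomorphic coordinate which maps a neighborhood of $p$ in $M$
onto an upper half disc, with $\zeta(p)=0$. For small real $s_0$ and small
$\varepsilon>0$, consider the data $f_l((\zeta-s_0)/\varepsilon)$. Their harmonic
extensions to $M$ and their Poisson integrals are both $O(\varepsilon)$ on a fixed
semicircle. They therefore differ by $O(\varepsilon)$ inside it. Thus, in the
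variable $(\zeta-s_0)/\varepsilon$, the extensions converge to the Poisson integrals
of the $f_l$ in $C^2$ near $i$, uniformly in $s_0$. For small $\varepsilon$, some
combination with coefficients close to $1$ then has a nondegenerate critical point
exactly at $s_0+i\varepsilon$. The perturbation in A) moves this point arbitrarily
little. $\blacksquare$

Fix an admissible $f$ and write $\varphi=\varphi^f$. On an open Riemann surface,
holomorphic $1$-forms with arbitrary prescribed periods exist, by the theorem of
Behnke and Stein (see \cite{F}). Hence there are holomorphic forms $\omega_\tau$,
in a bounded subset of a fixed finite dimensional space, such that the periods of
$\tau(d\varphi+i*d\varphi)+\omega_\tau$ lie in $2\pi i\mathbb Z$. The exponential of
a suitable primitive is a holomorphic function $H_\tau\in C^\infty(M)$. Locally,
\begin{equation}\label{H}
H_\tau=e^{\tau(\varphi+i\vartheta)}\xi_\tau,\qquad
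\xi_\tau\mbox{ and }1/\xi_\tau\mbox{ are bounded in }C^\infty ,
\end{equation}
where $\vartheta$ is a harmonic conjugate of $\varphi$. On the boundary,
$\p_s\vartheta$ is a positive multiple of $\p_\nu\varphi$. We set
$$
e_\tau=\ov{H_\tau}/H_\tau .
$$

\begin{proposition}\label{stat}
For $\tau\ge2$,
\begin{equation}\label{decay}
\Big|\int_Me_\tau^{\pm1}g_1g_2\,dx\Big|
\le C\tau^{-3/4}\|g_1\|_{W^{1,4}}\|g_2\|_{H^1}.
\end{equation}
If $g\in C^\infty(M)$ vanishes at all critical points of $\varphi$ except possibly
the critical point $x_0$, then
\begin{equation}\label{stph}
\int_Me_\tau g\,dx=\frac{c_\tau}\tau g(x_0)+O(\tau^{-3/2}\|g\|_{C^N}),
\end{equation}
where $N$ is fixed and $|c_\tau|$ is a positive constant.
\end{proposition}

{\bf Proof.} Let $r$ be the distance to the critical set, or $r=1$ if this set is
empty. Then $|\nabla\vartheta|\ge cr$. We split the first integral by a smooth
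cutoff at $r\sim\tau^{-1/2}$. The inner part is at most
$C\tau^{-3/4}\|g_1\|_{L^\infty}\|g_2\|_{L^4}$. By (\ref{H}) and one integration by
parts, the outer part is at most
$$
\frac C\tau\int_{r>\tau^{-1/2}}
\Big(\frac{|\nabla(g_1g_2)|}{r}+\frac{|g_1g_2|}{r^2}\Big)dx
+\frac C\tau\int_{\p M}|g_1g_2|\,ds .
$$
On $\{r>\tau^{-1/2}\}$ we have $\|r^{-1}\|_{L^2}\le C(\log\tau)^{1/2}$ and
$\|r^{-2}\|_{L^{4/3}}\le C\tau^{1/4}$. Since
$\|g_1g_2\|_{H^1}\le C\|g_1\|_{W^{1,4}}\|g_2\|_{H^1}$, this proves (\ref{decay}).

Near the critical points, (\ref{stph}) is the stationary phase formula. Away from
them, two integrations by parts leave $O(\tau^{-2})$ and $\tau^{-1}$ times an
oscillatory integral over $\p M$. This integral is $O(\tau^{-1/2})$, because
$\p_s\vartheta$ has simple zeros. $\blacksquare$

The following Neumann series is a variant of those in \cite{B,AGTU}.

\begin{proposition}\label{cgo}
Let $B_\tau\in C^\infty(M)$ satisfy $\|B_\tau\|_{L^\infty}\le C$ and
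$\|B_\tau\|_{C^1}\le C\log\tau$. Let $a\in C^\infty(M)$ be holomorphic, and fix a
sign. For large $\tau$, the equation $\db v=B_\tau e_\tau^{\pm1}\ov v$ has smooth
solutions
$$
v[a]=a+v'+v'',\qquad v[ia]=i(a-v'+v''),
$$
such that $v',v''\to0$ uniformly as $\tau\to\infty$, and
\begin{equation}\label{rem}
\|v'\|+\|v''\|_{H^1}\le C\tau^{-2/3}.
\end{equation}
\end{proposition}

{\bf Proof.} The operator $Sv=R(B_\tau e_\tau^{\pm1}\ov v)$ is antilinear. By
(\ref{decay}) and the mapping properties of $R$,
$$
\|Sv\|\le C\tau^{-2/3}\|v\|_{W^{1,4}},\qquad
\|Sv\|_{W^{1,p}}\le C\|v\|_{L^p},\quad p=2,4 .
$$
Interpolation between $L^2$ and $L^\infty$ gives
$\|Sv\|_{L^4}\le C\tau^{-1/3}\|v\|_{W^{1,4}}$. So $S^2$ has norm $O(\tau^{-1/3})$ on
$W^{1,4}$, and the sums
$$
v'=\sum_{l\ge0}S^{2l+1}a,\qquad v''=\sum_{l\ge1}S^{2l}a
$$
are bounded in $W^{1,4}$. The relations $v'=S(a+v'')$ and $v''=Sv'$ give
(\ref{rem}). The uniform convergence follows from the compact embedding
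$W^{1,4}\subset C(M)$. Finally, $v=v[a]$ satisfies $v=a+Sv$, which implies the
equation and the smoothness. The formula for $v[ia]$ follows from the
antilinearity of $S$. $\blacksquare$

\section{Determination of the conformal structure and of the coefficient near
the edge}

Let $\Gamma$ be a nonempty open subset of the oriented boundaries of $M_1$ and
$M_2$. Let $B_j\in C^\infty(M_j)$ and
$$
\mathcal H_j=\{\eta\in L^2(M_j);\ D_{B_j}\eta=0\}.
$$
In this section we assume that there is a bounded real-linear bijection
$T:\mathcal H_1\to\mathcal H_2$ such that
\begin{equation}\label{T}
T\eta=\alpha\eta+\beta\ov\eta\quad\mbox{on }\Gamma,\qquad\eta\in\mathcal H_1,
\end{equation}
where $\alpha,\beta\in C^\infty(\Gamma)$ and $|\alpha|\ne|\beta|$ everywhere. The
inverse $T^{-1}$ has the same properties.

Let $f$ be admissible for both surfaces. Let $\varphi_j$, $H_{j,\tau}$ and
$e_{j,\tau}$ be the corresponding functions on $M_j$. Let $v[a]$ be the solution of
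$\db v=B_1e_{1,\tau}\ov v$ from Proposition \ref{cgo}. Then
$H_{1,\tau}v[a]\in\mathcal H_1$, and we define
$$
\widetilde v[a]=\frac{T(H_{1,\tau}v[a])}{H_{2,\tau}} .
$$
This function solves $\db\widetilde v=B_2e_{2,\tau}\ov{\widetilde v}$. By Proposition
\ref{sim} it is smooth up to $\Gamma$.

\begin{proposition}\label{bound}
On every compact set $K\subset M_2^\circ\cup\Gamma$, the functions $\widetilde v[a]$
are bounded uniformly for large $\tau$.
\end{proposition}

{\bf Proof.} By Proposition \ref{sim}, $\widetilde v[a]=e^\sigma G$, where
$|\sigma|\le C$ and $G$ is holomorphic and continuous up to $\Gamma$. The
boundedness of $T$ and (\ref{hopf}) give
\begin{equation}\label{layer}
\int_{M_2}e^{2\tau\varphi_2}|G|^2dx\le C\int_{M_1}e^{2\tau\varphi_1}dx\le\frac C\tau .
\end{equation}
Choose an open set $\Gamma'\Subset\Gamma$ which contains $\supp f$ and
$K\cap\Gamma$. Since $\varphi_1=\varphi_2$ on $\Gamma$, (\ref{T}) gives
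$|G|^2\le C_0$ on $\Gamma'$, with $C_0$ independent of $\tau$.

Push the boundary of $M_2$ outward by a small smooth function which is positive
exactly on $\Gamma'$. We obtain a surface $M^+$ whose interior contains
$M_2^\circ\cup\Gamma'$. The function $q=\max\{|G|^2-2C_0,0\}$ vanishes near
$\Gamma'$. Its extension by zero is therefore continuous and subharmonic in the
interior of $M^+$.

For $x\in K$, let $g_x>0$ be the Green function of $M^+$, with
$-\Delta g_x=\delta_x$. Uniformly in $x\in K$, we have
$g_x\ge c\dist(\cdot,\p M^+)$, and $|\nabla g_x|\le C$ near $\p M^+$. Let $\Theta$ be
a smooth convex function with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on
$[2,\infty)$. The function $\tau^{-1}\Theta(\tau g_x)$ is nonnegative and compactly
supported in the interior of $M^+$. Its Laplacian is
$\tau\Theta''(\tau g_x)|\nabla g_x|^2-\delta_x$. Testing the inequality
$\Delta q\ge0$ with it, after mollifying $q$, we obtain
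$$
q(x)\le C\tau\int_{M_2\cap\{g_x\le2/\tau\}}|G|^2dx .
$$
The points of the domain of integration lie within $C/\tau$ of $\p M^+$. Hence they
lie within $C/\tau$ of $\p M_2$, and at a fixed positive distance from $\supp f$. So
$\varphi_2\ge-C/\tau$ there, and (\ref{layer}) gives $q(x)\le C$. $\blacksquare$

\begin{proposition}\label{conf}
We have $\beta=0$, and there is a biholomorphic diffeomorphism $M_1\to M_2$ which is
the identity on $\Gamma$.
\end{proposition}

{\bf Proof.} Let $\ell\Subset\Gamma$ be a short arc. By Propositions \ref{osc} and
\ref{bound},
\begin{equation}\label{noneg}
\int_\ell\widetilde v[1]\chi e^{i\tau\vartheta}ds\to0
\qquad\mbox{if }\chi\in C_0^\infty(\ell),\quad\p_s\vartheta>0 .
\end{equation}
Along a sequence $\tau\to\infty$, the factors $\xi_{j,\tau}$ in (\ref{H}) converge on
$\ell$ to smooth functions $\xi_j$ without zeros. By (\ref{T}), uniformly on $\ell$,
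$$
\widetilde v[1]=\alpha\frac{\xi_1}{\xi_2}e^{i\tau(\vartheta_1-\vartheta_2)}
+\beta\frac{\ov{\xi_1}}{\xi_2}e^{-i\tau(\vartheta_1+\vartheta_2)}+o(1).
$$

First take $f$ supported away from $\ell$. This is possible by Proposition
\ref{phase} A), applied to a smaller open set. Then $\p_s\vartheta_j>0$ on $\ell$ by
(\ref{hopf}). We use (\ref{noneg}) with $\vartheta=\vartheta_1+\vartheta_2$. The term
with $\alpha$ has the nonstationary phase $2\vartheta_1$, so its integral tends to
zero. Thus $\int_\ell\chi\beta\,\ov{\xi_1}\xi_2^{-1}ds=0$ for all $\chi$. Hence
$\beta=0$ on $\Gamma$, and $\alpha$ has no zeros.

Now let $f$ be any function admissible for both surfaces. If
$\p_s\vartheta_1<\p_s\vartheta_2$ on some arc, then (\ref{noneg}) with
$\vartheta=\vartheta_2-\vartheta_1$ gives $\alpha=0$ there, which is impossible.
Therefore $\p_s\vartheta_1\ge\p_s\vartheta_2$ on $\Gamma$. The operator $T^{-1}$ gives
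the reverse inequality. This means that $*d\varphi_1^f=*d\varphi_2^f$ along $\Gamma$.
By Proposition \ref{phase} A) and linearity, the equality holds for all
$f\in C_0^\infty(\Gamma)$. It remains to apply Proposition \ref{lu}. $\blacksquare$

The next proposition is the main step in the proof of Theorem \ref{T1}.

\begin{proposition}\label{key}
Let $M_1=M_2=M$, with the same function $z$. Then there is a function $F$,
holomorphic in $M^\circ$ and smooth up to $\Gamma$, such that $F=\alpha$ on $\Gamma$
and
\begin{equation}\label{FB}
F\ne0,\qquad FB_1=B_2\ov F
\end{equation}
in a neighborhood of $\Gamma$. If $\Gamma=\p M$, then (\ref{FB}) holds on $M$.
\end{proposition}

{\bf Proof.} We take $H_{1,\tau}=H_{2,\tau}$, so that
$\widetilde v[a]=\alpha v[a]$ on $\Gamma$.

{\it Step 1. The function $F$.} By Proposition \ref{bound} and interior estimates, a
subsequence of $\widetilde v[1]$ converges locally uniformly in $M^\circ$ to a function
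$F$. The convergence is bounded on compact subsets of $M^\circ\cup\Gamma$. Moreover
$e_\tau\to0$ weakly by (\ref{decay}). So we may pass to the limit in (\ref{green}),
with test functions supported in $M^\circ\cup\Gamma$. We find that $F$ is holomorphic
with boundary value $\alpha$. By Proposition \ref{sim}, it is smooth up to $\Gamma$.
Where $F\ne0$ we set
$$
\widetilde B=B_2\ov F/F .
$$
If $D_{B_2}\eta=0$, then $D_{\widetilde B}(\eta/F)=0$.

Suppose that $\Gamma=\p M$. The same argument for $T^{-1}$ extends $1/\alpha$
holomorphically, so $F$ has no zeros. The map $\eta\mapsto T\eta/F$ is a bijection
between the smooth solutions for $B_1$ and those for $\widetilde B$, and it preserves
boundary values. The gauge in Proposition \ref{agtu} is then holomorphic and equal to
$1$ on $\p M$. Hence $\widetilde B=B_1$ on $M$.

{\it Step 2. A local identity.} In the general case, fix $p\in\Gamma$. Let $\zeta$ be a
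holomorphic coordinate near $p$, with $\zeta(p)=0$, such that
$O=\{|\zeta|<1,\ \im\zeta\ge0\}$ is a neighborhood of $p$ in $M$,
$\ov O\subset M^\circ\cup\Gamma$, and $F\ne0$ on $\ov O$. Let $\kappa$ be a smooth
function, compactly supported in $O$, with $\kappa=1$ for $|\zeta|\le1/2$.

Let $f$ be admissible, and let $x_0$ be a critical point of $\varphi^f$ such that
$$
\zeta(x_0)=s_0+i\varepsilon,\qquad|s_0|\le\tfrac14,\quad
0<\varepsilon\le\tfrac1{800}.
$$
By Proposition \ref{phase} B) and continuity, it suffices to prove that
$\widetilde B(x_0)=B_1(x_0)$ for each such point. The holomorphic function
$$
h=-\log\frac{\zeta-s_0+20i\varepsilon}{21i\varepsilon}
$$
satisfies
\begin{equation}\label{h}
h(x_0)=0,\qquad\re h\le\tfrac1{20}\ \mbox{ in }O,\qquad
\re h\le-2\ \mbox{ on }\supp d\kappa .
\end{equation}
Indeed, the modulus of the numerator is at least $20\varepsilon$ in $O$, and at least
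$200\varepsilon$ on $\supp d\kappa$. We extend $h$ and $\widetilde B$ from $O$ to smooth
functions on $M$.

Choose a holomorphic function $a$ which equals $1$ at $x_0$ and vanishes at the other
critical points of $\varphi^f$. The difference $y=\widetilde v[a]/F-v[a]$ vanishes on
$O\cap\Gamma$. It is uniformly bounded in $O$ by Proposition \ref{bound}, and
$$
D_{\widetilde Be_\tau}y=(\widetilde B-B_1)e_\tau\ov{v[a]}\quad\mbox{in }O .
$$
For $c\in\{1,i\}$, Proposition \ref{cgo} provides a solution $w[c]=c+w'+w''$ of
$$
\db w=-\ov{\widetilde B}\,\tau^{\ov h-h}e_\tau^{-1}\ov w ,
$$
since $|\tau^{\ov h-h}|=1$ and $|\nabla\tau^{\ov h-h}|\le C\log\tau$. Then
$D'_{\widetilde Be_\tau}(\tau^hw[c])=0$ in $O$. We apply (\ref{green}) to $y$ and
$\kappa\tau^hw[c]$. The boundary term vanishes, and by (\ref{h}),
\begin{equation}\label{ident}
\re\int_Me_\tau g_\tau\ov{v[a]}\,w[c]\,dx
=-\re\int_My\,\tau^hw[c]\,\db\kappa\,dx=O(\tau^{-2}),
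\end{equation}
where $g_\tau=\kappa\tau^h(\widetilde B-B_1)$. Also by (\ref{h}),
$\|g_\tau\|_{C^N}=O(\tau^{1/10})$ for every $N$.

{\it Step 3. Asymptotics.} Formula (\ref{ident}) also holds with $(ia,ic)$ in place of
$(a,c)$. In the mean of the two formulae, the terms containing exactly one of $v',w'$
cancel. We obtain
$$
\re\int_Me_\tau g_\tau\big\{(\ov a+\ov{v''})(c+w'')+\ov{v'}w'\big\}dx=O(\tau^{-2}).
$$
By (\ref{rem}), the products $\ov{v'}w'$ and $\ov{v''}w''$ contribute
$O(\tau^{1/10-4/3})$. By (\ref{decay}) and (\ref{rem}), the terms $c\ov{v''}$ and
$\ov aw''$ contribute $O(\tau^{1/10-3/4-2/3})$. Both quantities are $o(1/\tau)$.
Applying (\ref{stph}) to the remaining term, we get
$$
\re\big\{c\,c_\tau(\widetilde B-B_1)(x_0)\big\}\to0
\quad\mbox{as }\tau\to\infty,\qquad c=1,i .
$$
Since $|c_\tau|$ is a positive constant, $\widetilde B(x_0)=B_1(x_0)$. $\blacksquare$

\section{Reduction of the membrane equations and proof of Theorem \ref{T2}}

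Let $(M,\theta,\mathbf C)$ be an elliptic membrane shell. Following Vekua \cite{V}, we
give $M$ the complex structure defined by the form $b$ and by the orientation of $n$.
Then $n\cdot\db^2\theta=b(\db,\db)=0$. Hence $\db^2\theta=A\db\theta+A'\p\theta$ with
smooth functions $A,A'$. The $\C^3$-valued function $X=e^{-RA}\db\theta$ therefore
satisfies $\db X=-\ov B\,\ov X$ with a smooth scalar function $B$. Since
$\db\theta\times X=0$, we have, componentwise,
\begin{equation}\label{rigid}
D_B'X=0,\qquad D_B'(\theta\times X)=0 .
\end{equation}
These six solutions correspond to the infinitesimal rigid motions. The vectors $\re X$
and $\im X$ form a basis of the tangent plane.

We represent the tangential displacement $u$ by the complex function
$\psi=u\cdot X=U\cdot X$, where the product is bilinear. Then
$$
D'_B\psi=\db U\cdot X=e^{-RA}\gamma(U)(\db,\db).
$$
The remaining component $\gamma(U)(\p,\db)$ is real. Since $b(\p,\db)>0$, it can be
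prescribed arbitrarily in $L^2$ by the choice of $w$. Minimizing pointwise in $w$, we
obtain
$$
\mathcal E(u,u):=\min_wE(u+wn)=\re\int_M\ov{QD_B'\psi}\,D_B'\psi\,dx .
$$
Here $Q(x)$ is a symmetric real-linear map of $\C=\R^2$, which is measurable in $x$,
bounded and uniformly positive definite. By Corollary \ref{cor}, the symmetric
bilinear form $\mathcal E$ is coercive on $H_0^1$. So (\ref{DN}) has a unique
minimizer, with tangential part $u^f$. We set
$$
\psi^f=u^f\cdot X,\qquad\eta^f=\ov{QD_B'\psi^f}.
$$
The equilibrium equation says exactly that the stress $\eta^f$ belongs to
$\mathcal H=\{\eta\in L^2(M);\ D_B\eta=0\}$.

\begin{proposition}\label{iso}
If two elliptic membrane shells with a common edge $\Gamma$ satisfy
$\Lambda_{1,\Gamma}=\Lambda_{2,\Gamma}$, then the assumptions of Section 4 hold.
\end{proposition}

{\bf Proof.} The two tangent planes agree along $\Gamma$. So do the normals, because
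$n_j\cdot\p_s^2\theta_j>0$. Since the conormals also agree, the two surfaces induce the
same orientation on $\Gamma$.

For each shell, give $\mathcal H$ the scalar product
$(\eta,\hat\eta)=\re\int_M\eta\,Q^{-1}\ov{\hat\eta}\,dx$. Its norm is equivalent to the
$L^2$ norm. By (\ref{green}),
\begin{equation}\label{load}
(\eta,\eta^f)=\frac12\im\int_\Gamma\eta\,(f\cdot X)\,dz,\qquad
(\eta^f,\eta^f)=\langle\Lambda_\Gamma f,f\rangle .
\end{equation}
If $\eta\in\mathcal H$ is orthogonal to all $\eta^f$, then its boundary value on
$\Gamma$ vanishes, and $\eta=0$ by Proposition \ref{sim}. Thus the $\eta^f$ are dense in
$\mathcal H$.

By the second equality in (\ref{load}), the map $\eta_1^f\mapsto\eta_2^f$ extends to an
isometry $T$ of $\mathcal H_1$ onto $\mathcal H_2$. By the first,
\begin{equation}\label{transp}
\im\int_\Gamma(T\eta)(f\cdot X_2)\,dz_2=\im\int_\Gamma\eta\,(f\cdot X_1)\,dz_1
\end{equation}
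for all $f$ and $\eta$. At each point of $\Gamma$, the maps $f\mapsto f\cdot X_j$ are
real-linear isomorphisms of the common tangent plane onto $\C$. Hence (\ref{transp}) is
a relation of the form (\ref{T}). $\blacksquare$

\begin{proposition}\label{near}
Under the assumptions of Proposition \ref{iso}, there is a biholomorphic diffeomorphism
$J:M_1\to M_2$ such that $J|_\Gamma=\mathrm{id}$ and $\theta_2\circ J=\theta_1$ near
$\Gamma$. If $\Gamma=\p M_1=\p M_2$, this equality holds on $M_1$.
\end{proposition}

{\bf Proof.} Propositions \ref{iso} and \ref{conf} give $J$. We identify the surfaces by
$J$, and repeat the above construction with the same function $z$ for both shells. By
Proposition \ref{conf}, the pointwise relation defined by (\ref{transp}) is
multiplication by $\alpha$. This means that $X_1=\alpha X_2$ on $\Gamma$.

Let $F$ be given by Proposition \ref{key}. Let $O$ be a connected neighborhood of a
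point of $\Gamma$ in which (\ref{FB}) holds. In the case of full data we take $O=M$. By
(\ref{FB}), $D'_{B_1}(F\psi)=FD'_{B_2}\psi$ in $O$. Hence, by (\ref{rigid}), the
components of
$$
X_1-FX_2\qquad\mbox{and}\qquad\theta_1\times X_1-F\,\theta_2\times X_2
$$
solve $D'_{B_1}\psi=0$. They vanish on $O\cap\Gamma$, and so they vanish in $O$ by
Proposition \ref{sim}. Consequently
$$
(\theta_1-\theta_2)\times X_1=0 .
$$
The real vector $\theta_1-\theta_2$ is thus parallel to both $\re X_1$ and $\im X_1$.
These vectors are linearly independent, so $\theta_1=\theta_2$ in $O$. $\blacksquare$

{\bf Proof of Theorem \ref{T2}.}
The first assertion is contained in Proposition \ref{near}. For the second, we may
assume that $M$, $\theta$, $X$ and $B$ are the same for both shells. Write
$Q_j^{-1}\ov\eta=a_j\ov\eta+c_j\eta$. The coefficients are smooth, $a_j>|c_j|$, and
$(a_2,c_2)=\varrho^{-1}(a_1,c_1)$. By elliptic regularity, the pairs
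$(\psi_j^f,\eta_j^f)$ are exactly the smooth solutions of $L_j\Psi=0$, where
$$
\mathbf A_j=\begin{pmatrix}0&c_j\\0&0\end{pmatrix},\qquad
\mathbf B_j=\begin{pmatrix}-\ov B&a_j\\0&B\end{pmatrix}.
$$
Their boundary values agree by (\ref{load}). Let $F$ be the matrix of Proposition
\ref{agtu}. The equations (\ref{gauge}) give first $F_{21}=0$, then $F_{11}=F_{22}=1$,
and finally
$$
\db F_{12}=c_2-c_1,\qquad a_2-a_1=2\re(BF_{12}).
$$
Since $|c_2-c_1|\le|a_2-a_1|$, we have $|\db F_{12}|\le C|F_{12}|$. As $F_{12}$ vanishes
on $\p M$, (\ref{carleman}) yields $F_{12}=0$. Hence $a_1=a_2$ and $\varrho=1$.
$\blacksquare$

\section{Completion of the proof of Theorem \ref{T1}}

By Proposition \ref{near} we may assume that $M_1=M_2=M$ as Riemann surfaces, and that
$\theta_1=\theta_2$ near $\Gamma$. Fix $p\in\Gamma$. Let $\mathcal W$ be the connected
component of the interior of $\{x\in M^\circ;\ \theta_1(x)=\theta_2(x)\}$ which contains
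the points of $M^\circ$ close to $p$. Since the shells are made of the same material,
their energy densities coincide on $\mathcal W$. We have to show that
$\mathcal W=M^\circ$.

We use the following form of unique continuation. Let $u_1,u_2\in H^1$ be tangential
fields which satisfy the equilibrium equations of the two shells in $\mathcal W$, with
the same compactly supported body force. Suppose that they have the same displacement and
the same edge force on $\Gamma$ near $p$. Then
\begin{equation}\label{ucp}
u_1=u_2\quad\mbox{in }\mathcal W .
\end{equation}
Indeed, set $\psi=(u_1-u_2)\cdot X_1$ and $\eta=\ov{Q_1D'_{B_1}\psi}$. Then
$D_{B_1}\eta=0$ in $\mathcal W$, and the boundary value of $\eta$ vanishes near $p$.
Proposition \ref{sim} gives first $\eta=0$ and then $\psi=0$. In particular,
$u_1^f=u_2^f$ in $\mathcal W$.

Suppose that $\mathcal W\ne M^\circ$. Then $\mathcal W$ has a boundary point in $M^\circ$.
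Take a point of $\mathcal W$ close to it, and the largest coordinate disc
$\mathcal D\subset\mathcal W$ centered there. We have $\ov{\mathcal D}\subset M^\circ$, and
$\p\mathcal D$ contains a point $p'\notin\mathcal W$.

For a smooth tangential field $g$ with compact support in $\mathcal D$, define
$\mathcal G_jg\in H_0^1$ by
$$
\mathcal E_j(\mathcal G_jg,u)=\langle g,u\rangle:=\int_{\mathcal D}g\cdot u\,dS
\qquad\mbox{for all tangential }u\in H_0^1 .
$$
The edge force of $\mathcal G_jg$, tested with a displacement $f$ on $\Gamma$, is
$$
\mathcal E_j(\mathcal G_jg,u_j^f)-\langle g,u_j^f\rangle=-\langle g,u_j^f\rangle .
$$
It does not depend on $j$. By (\ref{ucp}), $\mathcal G_1g=\mathcal G_2g$ in $\mathcal W$.

Consider the Hilbert space of tangential $H_0^1$ fields with the scalar product
$\mathcal E_j$. The orthogonal complement of the set of all $\mathcal G_jg$ consists of
the fields which vanish in $\mathcal D$. Hence, for every smooth tangential field $u_0$ on
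$\ov{\mathcal D}$,
$$
\min\{\mathcal E_j(u,u);\ u\in H_0^1,\ u=u_0\mbox{ in }\mathcal D\}
=\sup_g\big(2\langle g,u_0\rangle-\langle g,\mathcal G_jg\rangle\big).
$$
The right-hand side does not depend on $j$, and neither does the energy of $u_0$ in
$\mathcal D$. Subtracting this energy, we see that the restrictions of the two shells to
the connected surface $M\setminus\mathcal D$ have the same Dirichlet-to-Neumann map on
their common edge $\p\mathcal D$.

We apply Proposition \ref{near} to these restrictions. The map $J$ is a holomorphic map
of $M\setminus\mathcal D$ to itself which fixes $\p\mathcal D$ pointwise, so it is the
identity. Therefore $\theta_1=\theta_2$ in a neighborhood of $\ov{\mathcal D}$. This
contradicts $p'\notin\mathcal W$, and Theorem \ref{T1} is proved. $\blacksquare$

\section{Reduction of the shallow shell system and proof of Theorem \ref{T3}}

In this section $M=\ov\Omega\subset\C$, $s$ is the arc length and $t=dz/ds$. We identify
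plane vectors with complex numbers. For a symmetric matrix $S$ we write
$\cof S=(\tr S)I-S$. We introduce the real matrices
$$
\mathbf P=\begin{pmatrix}2\mu'&\theta\\ \theta&-\frac1{2\mu}\end{pmatrix},\qquad
\mathbf D=\begin{pmatrix}\lambda'+2\mu'&0\\
0&-\frac{\lambda+2\mu}{4\mu(\lambda+\mu)}\end{pmatrix}.
$$
The matrix $\mathbf D$ is invertible, and the pair $(\mathbf P,\mathbf D)$ determines the
five coefficients.

The equations (\ref{shallow}) are equivalent to $\dd\mathsf N=0$ and
$\dd\dd(\mathsf M-\theta\mathsf N)=0$. Since $\Omega$ is simply connected, they hold if
and only if
\begin{equation}\label{pot}
\mathsf N=\cof\nabla^2W^2,\qquad\mathsf M=\theta\mathsf N-\cof e(Y^1)
\end{equation}
for some function $W^2$ and some vector field $Y^1$. We may add an affine function to
$W^2$ and an infinitesimal rigid motion to $Y^1$. Set $W^1=w$ and $Y^2=u+\theta\nabla w$,
so that $\gamma=e(Y^2)-\theta\nabla^2w$. Substituting the definitions of $\mathsf N$ and
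$\mathsf M$, we rewrite (\ref{pot}) as
\begin{equation}\label{WY}
e(Y^l)=\mathbf P_{l1}\nabla^2W^1+\mathbf P_{l2}\nabla^2W^2
-\mathbf D_{ll}(\Delta W^l)I,\qquad l=1,2 .
\end{equation}
Conversely, each solution $(W,Y)$ of (\ref{WY}) gives a solution of (\ref{shallow}).

\begin{proposition}\label{first}
If $(W,Y)$ is a smooth solution of (\ref{WY}), then the $\C^2$-valued functions
$$
V=2\p W,\qquad m=\mathbf P\p\ov V-\p Y+(\p\mathbf P)\ov V-(\db\mathbf P)V
$$
form a solution $\Psi=(V,m)$ of $L\Psi=0$, where
\begin{equation}\label{AB}
\mathbf A=\begin{pmatrix}0&\frac14\mathbf D^{-1}\\-\db^2\mathbf P&0\end{pmatrix},\qquad
\mathbf B=\begin{pmatrix}0&\frac14\mathbf D^{-1}\\ \p\db\mathbf P&0\end{pmatrix}.
\end{equation}
Every smooth solution of $L\Psi=0$ arises in this way. On $\p\Omega$ we have
\begin{equation}\label{mb}
m=\ov t\,(\mathbf P\p_s\ov V-\p_sY)+(\p\mathbf P)\ov V-(\db\mathbf P)V .
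\end{equation}
\end{proposition}

{\bf Proof.} The trace-free part and the trace of (\ref{WY}) are
\begin{equation}\label{WYc}
\db Y=\mathbf P\db\,\ov V,\qquad\re\p Y=(\mathbf P-2\mathbf D)\p\ov V,
\end{equation}
where $\p\ov V=\db V=\frac12\Delta W$ is real. The second equation is equivalent to
$\re m=2\mathbf D\db V$, which is the first row of $L\Psi=0$. For $Z=\mathbf P\ov V-Y$,
the first equation and the definition of $m$ read
\begin{equation}\label{Z}
\db Z=(\db\mathbf P)\ov V,\qquad\p Z=m+(\db\mathbf P)V .
\end{equation}
The compatibility condition of (\ref{Z}) is
$\db m=-(\db^2\mathbf P)V+(\p\db\mathbf P)\ov V$, which is the second row.

Conversely, let $L\Psi=0$. Then $\db V$ is real, so $V=2\p W$ with real $W$. We solve
(\ref{Z}) and set $Y=\mathbf P\ov V-Z$, which gives (\ref{WYc}). Finally, (\ref{mb})
follows from $\p_s=t\p+\ov t\,\db$ and the first equation of (\ref{WYc}). $\blacksquare$

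From now on we assume the hypotheses of Theorem \ref{T3}, and we set
$\mathbf S=\mathbf P_2-\mathbf P_1$.

\begin{proposition}\label{cauchy}
We have $\mathbf S=0$ and $\nabla\mathbf S=0$ on $\p\Omega$. The smooth solutions of
$L_1\Psi=0$ and of $L_2\Psi=0$ have the same set of boundary values.
\end{proposition}

{\bf Proof.} Let $\Psi_1=(V_1,m_1)$ be a smooth solution of $L_1\Psi=0$. It comes from a
solution of (\ref{shallow}) for the first shell, with potentials $(W_1,Y_1)$. Take the
solution for the second shell with the same Dirichlet data, and let $(W_2,Y_2)$ be its
potentials.

Write $a\wedge b=a_1b_2-a_2b_1$. For a function $g$ and a vector field $Y$, integration by
parts gives
$\int_\Omega\cof\nabla^2g:e(Y)\,dx=\int_{\p\Omega}Y\wedge\p_s\nabla g\,ds$. By
(\ref{pot}), the functional (\ref{DN2}) therefore equals
$$
\int_{\p\Omega}\big\{(\hat u+\theta\nabla\hat w)\wedge\p_s\nabla W^2
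-\nabla\hat w\wedge\p_sY^1\big\}ds .
$$
Varying $\hat u$, we obtain $\p_s\nabla(W_2^2-W_1^2)=0$. Varying $\p_\nu\hat w$ and
$\hat w$, we then find that $\p_s(Y_2^1-Y_1^1)$ is a constant multiple of $\nu$. So
$Y_2^1-Y_1^1$ coincides on $\p\Omega$ with an infinitesimal rigid motion. The boundary
values of $\nabla W^1$ and $Y^2$ are given by the Dirichlet data and by
$\theta|_{\p\Omega}$. Hence we can normalize the potentials so that $V_2=V_1$ and
$Y_2=Y_1$ on $\p\Omega$. By (\ref{mb}), the corresponding solution $\Psi_2=(V_2,m_2)$ of
$L_2\Psi=0$ satisfies
\begin{equation}\label{jump}
V_2=V_1,\quad
m_2=m_1+\ov t\,\mathbf S\p_s\ov V_1+(\p\mathbf S)\ov V_1-(\db\mathbf S)V_1
\quad\mbox{on }\p\Omega .
\end{equation}

Let $\chi$ be a real cutoff function on an arc of $\p\Omega$, and let $\mathbf e\in\R^2$.
Let $E_\tau$ be the function in (\ref{Etau}) for $\vartheta=s$. We correct
$(E_\tau\mathbf e,0)$ by the right inverse of $L_1$. By (\ref{Etau}), Corollary \ref{cor}
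and the trace theorem, we obtain smooth solutions with
$$
\Psi_1|_{\p\Omega}=(\chi e^{i\tau s}\mathbf e,0)+r_\tau,\qquad
\|r_\tau\|_{H^l(\p\Omega)}\le C\tau^{l-1/2},\quad l=0,1 .
$$
For these solutions, (\ref{jump}) gives
$$
m_2=-i\tau\,\ov t\,\chi e^{-i\tau s}\mathbf S\mathbf e+O(\tau^{1/2})
\quad\mbox{in }L^2(\p\Omega).
$$
On the other hand, by Proposition \ref{osc} and Corollary \ref{cor}, for any cutoff
function $\chi_1$ on the arc,
\begin{equation}\label{test}
\Big|\int m_2\chi_1e^{i\tau s}ds\Big|\le C\tau^{-1/2}\|\Psi_2\|_{L^2(\p\Omega)} .
\end{equation}
Dividing by $\tau$ and letting $\tau\to\infty$, we find that $\mathbf S=0$ on $\p\Omega$.
Now (\ref{jump}) shows that $\Psi_2$ is bounded in $L^2(\p\Omega)$, and that
$$
m_2=\chi e^{-i\tau s}(\p\mathbf S)\mathbf e-\chi e^{i\tau s}(\db\mathbf S)\mathbf e
+O(\tau^{-1/2}).
$$
A second use of (\ref{test}) gives $\p\mathbf S=0$ on $\p\Omega$. Since $\mathbf S$ is
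real, $\nabla\mathbf S=0$ there. Hence (\ref{jump}) reduces to $\Psi_2=\Psi_1$ on
$\p\Omega$, for every $\Psi_1$. Interchanging the two shells gives the opposite inclusion
of the sets of boundary values. $\blacksquare$

{\bf Proof of Theorem \ref{T3}.}
By Propositions \ref{cauchy} and \ref{agtu}, there is a matrix $F=I+G$ which satisfies
(\ref{gauge}) for the matrices (\ref{AB}). Then $G\in H^1_0(\Omega)$ and
$$
\mathbf B_2-\mathbf B_1=G\mathbf B_1-\mathbf B_2\ov G,\qquad
\db G=\mathbf A_2-\mathbf A_1+\mathbf A_2G-G\mathbf A_1 .
$$
In view of (\ref{AB}), these equations give successively
\begin{equation}\label{ineq}
|\mathbf D_2^{-1}-\mathbf D_1^{-1}|+|\p\db\mathbf S|\le C|G|,\qquad
|\db G|\le C\big(|G|+|\db^2\mathbf S|\big).
\end{equation}
By Proposition \ref{cauchy}, $\db\mathbf S\in H_0^1(\Omega)$. We apply the first estimate
of (\ref{carleman}) to $G$ and the second to $\db\mathbf S$. This yields
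\begin{align*}
k\|\phi^{1/2}e^\phi G\|&\le C\big(\|e^\phi G\|+\|e^\phi\db^2\mathbf S\|\big)\\
&\le C\big(\|e^\phi G\|+\|\phi^{1/2}e^\phi\p\db\mathbf S\|\big)
\le C\|\phi^{1/2}e^\phi G\| .
\end{align*}
For large $k$ this forces $G=0$. By (\ref{ineq}), $\mathbf D_1=\mathbf D_2$ and $\mathbf S$
is harmonic. Since $\mathbf S$ vanishes on $\p\Omega$, we also have
$\mathbf P_1=\mathbf P_2$. Hence all five coefficients coincide. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{AGTU} P. Albin, C. Guillarmou, L. Tzou and G. Uhlmann,
\textit{Inverse boundary problems for systems in two dimensions},
Ann. Henri Poincar\'e, {\bf 14} (2013), 1551--1571; arXiv:1105.4565.

\bibitem{B} A. L. Bukhgeim, \textit{Recovering a potential from Cauchy data in the
two-dimensional case}, J. Inverse Ill-Posed Probl., {\bf 16} (2008), 19--33.

\bibitem{CL} P. G. Ciarlet and V. Lods, \textit{Asymptotic analysis of linearly elastic
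shells. I. Justification of membrane shell equations}, Arch. Rational Mech. Anal.,
{\bf 136} (1996), 119--161.

\bibitem{CM} P. G. Ciarlet and B. Miara, \textit{Justification of the two-dimensional
equations of a linearly elastic shallow shell}, Comm. Pure Appl. Math., {\bf 45} (1992),
327--360.

\bibitem{DLW} M. Di Cristo, C.-L. Lin and J.-N. Wang, \textit{Quantitative uniqueness
estimates for the shallow shell system and their application to an inverse problem},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), {\bf 12} (2013), 43--92.

\bibitem{F} O. Forster, \textit{Lectures on Riemann Surfaces}, Springer-Verlag, New York,
1981.

\bibitem{GT} C. Guillarmou and L. Tzou, \textit{Calder\'on inverse problem with partial
data on Riemann surfaces}, Duke Math. J., {\bf 158} (2011), 83--120.

\bibitem{GN} R. C. Gunning and R. Narasimhan, \textit{Immersion of open Riemann surfaces},
Math. Ann., {\bf 174} (1967), 103--108.

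\bibitem{I} M. Ikehata, \textit{A relationship between two Dirichlet to Neumann maps in
anisotropic elastic plate theory}, J. Inverse Ill-Posed Probl., {\bf 4} (1996), 233--243.

\bibitem{IUY} O. Imanuvilov, G. Uhlmann and M. Yamamoto, \textit{The Calder\'on problem
with partial data in two dimensions}, J. Amer. Math. Soc., {\bf 23} (2010), 655--691.

\bibitem{IY} O. Imanuvilov and M. Yamamoto, \textit{Global uniqueness in inverse boundary
value problems for Navier-Stokes equations and Lam\'e system in two dimensions},
arXiv:1309.1694.

\bibitem{KMW} H. Kang, G. W. Milton and J.-N. Wang, \textit{Bounds on the volume fraction
of the two-phase shallow shell using one measurement}, arXiv:1204.4962.

\bibitem{K} A. Kirsch, \textit{Characterization of the shape of a scattering obstacle using
the spectral data of the far field operator}, Inverse Problems, {\bf 14} (1998),
1489--1512.

\bibitem{LUW} R.-Y. Lai, G. Uhlmann and J.-N. Wang, \textit{Inverse boundary value problem
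for the Stokes and the Navier-Stokes equations in the plane}, Arch. Ration. Mech. Anal.,
{\bf 215} (2015), 811--829.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, \textit{The Poisson embedding approach
to the Calder\'on problem}, Math. Ann., {\bf 377} (2020), 19--67.

\bibitem{LU} M. Lassas and G. Uhlmann, \textit{On determining a Riemannian manifold from the
Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4), {\bf 34} (2001), 771--787.

\bibitem{L} Y.-H. Lin, \textit{Gauge rigidity in an inverse problem for the prescribed
Gaussian curvature equation}, arXiv:2607.04657.

\bibitem{N} A. Nachman, \textit{Global uniqueness for a two-dimensional inverse boundary
value problem}, Ann. of Math., {\bf 143} (1996), 71--96.

\bibitem{OA} OpenAI, \textit{Global uniqueness for the smooth isotropic elasticity inverse
problem}, preprint, September 2026, github.com/openai/math.

\bibitem{V} I. N. Vekua, \textit{Generalized Analytic Functions}, Pergamon Press, Oxford,
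1962.

\end{thebibliography}
\end{document}
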